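\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[letterpaper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\newcommand{\D}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\boldsymbol{\Lambda}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Hausdorff and Packing Measures of\\ Self-Similar Markov Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

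\begin{document}
\maketitle

\begin{abstract}
The harmonic measure of a self-similar Markov tree is built from its decoration, by an additive martingale in the subcritical case \cite{BCR} and by a derivative martingale in the critical case \cite{CHQ}. We ask whether it is the volume of the underlying metric space. For trees of dimension $d>1$ with bounded degrees and a regular branching rate, critical or not, we compare it with the Hausdorff measure of \emph{every} gauge through an explicit integral test. A phase transition appears: an exact Hausdorff gauge ceases to exist when small offspring are too frequent. Beyond the transition, provided that the decoration can increase, the harmonic measure is instead an exact packing measure, with the universal gauge $r^d(\log\log(1/r))^{1-d}$.
\end{abstract}

\section{Introduction}

Bertoin, Curien and Riera \cite{BCR} built the self-similar Markov trees (ssMt) as a common framework for the fragmentation trees of Haas \& Miermont \cite{HM} and the growth-fragmentation trees of random planar geometry \cite{BCK,LGR}. Relying on \cite{AHS}, Curien, Hu and Qian \cite{CHQ} pushed the construction to the critical case. In both regimes the Hausdorff dimension is known, and the tree carries a canonical \textbf{harmonic measure} $\mu$, which is a function of the decorated tree. The decoration, however, is extra data that the metric does not determine in general. We study here whether $\mu$ is the volume of the bare metric space, that is, one of its Hausdorff or packing measures.

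Under the law $\Q_x$, a ssMt is a compact rooted real tree $(T,d_T,\rho)$ with a decoration $g:T\to\mathbb R_+$. It records the genealogy and the sizes of a system of particles started from one particle of size $x$. The dynamics is given by a characteristic quadruplet $(\sigma^2,\mathrm a,\La;\alpha)$. A particle of size $x$ is replaced by particles of sizes $x\e^{y_0},x\e^{y_1},\dots$ at rate $x^{-\alpha}\La(\D\yy)$, where $y_i\in[-\infty,\infty)$ and $y_1\ge y_2\ge\cdots$, while $\sigma^2$ and $\mathrm a$ add a diffusion and a drift. The \textbf{cumulant function} is
\[
\kappa(\gamma)=\tfrac12\sigma^2\gamma^2+\mathrm a\gamma+\int\Big(\sum_{i\ge0}\e^{\gamma y_i}-1-\gamma y_0\one_{|y_0|\le1}\Big)\La(\D\yy).
\]

\begin{Assump}[Cram\'er condition]\label{A}
We have $\La(y_1>-\infty)>0$, and there is $\omega>\alpha$ such that $\kappa$ is finite near $\omega$, vanishes at $\omega$ and is positive on the left of $\omega$. For some $\varepsilon>0$, the integral $\int(\sum_{i\ge1}\e^{\gamma y_i})^{1+\varepsilon}\La(\D\yy)$ is finite for $\gamma=\omega$, and for all $\gamma$ near $\omega$ if $\kappa'(\omega)=0$.
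\end{Assump}

The tree is subcritical if $\kappa'(\omega)<0$ and critical if $\kappa'(\omega)=0$. In both cases its dimension is $d=\omega/\alpha>1$ on $\{\mu(T)>0\}$. Its finer geometry turns out to depend on the \textbf{branching rate} $b$, through the following function $\Theta$. For $x\ge1$, set
\[
b(x)=\int\#\{i\ge1:\e^{y_i}>1/x\}\,\La(\D\yy),\qquad
\Theta(x)=\log(\e x)\Big(1+\sup_{1\le z\le x}\frac{b(z)}{z^\alpha\log(\e z)}\Big).
\]

\begin{Assump}[Regular branching]\label{B}
{\rm(i)} For some integer $\Delta$, we have $y_0\ge y_1$ and $y_\Delta=-\infty$, $\La$-a.e. {\rm(ii)} Either $\sigma^2>0$, or $\La(-\infty<y_i<0)>0$ for some $i\ge1$. {\rm(iii)} The function $\Theta$ is within constant factors of a regularly varying function, whose index we call $\eta\ge0$.
\end{Assump}

Condition (i) only says that degrees are bounded, since one can always follow the largest particle \cite[Theorem 4.3]{CHQ}. It makes the integrability requirement in Assumption \ref{A} automatic. Condition (iii) holds with $\eta=0$ whenever $b(x)=O(x^\alpha\log x)$, and with $\eta=(\beta-\alpha)_+$ whenever $b$ varies regularly with index $\beta$.

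A \textbf{gauge} is a continuous non-decreasing function $h$ that vanishes only at $0$. We write $\HH^h$ and $\PP^h$ for the associated Hausdorff and packing measures on $(T,d_T)$. Define, with $\sup\emptyset=0$,
\begin{equation}\label{eq:k}
p(t)=\int_1^\infty\one_{\Theta(x)>t}\,\frac{\Theta(x)\,\D x}{x^{1+\omega-\alpha}},\qquad
k(h)=\sup\Big\{a>0:\int_0^1p\Big(\frac{h(r)}{ar^d}\Big)\frac{\D r}r<\infty\Big\}.
\end{equation}

\begin{thm}[Integral test]\label{thm:test}
Under Assumptions \ref{A} and \ref{B}, there is a constant $C$ such that for every gauge $h$ and every $x>0$, $\Q_x$-a.s.,
\begin{equation}\label{eq:test}
C^{-1}k(h)\,\mu\le\HH^h\le Ck(h)\,\mu .
\end{equation}
For $k(h)=\infty$ this means that $\HH^h(A)=\infty$ whenever $\mu(A)>0$. If $k(h)<\infty$ and $h$ varies regularly with index $d$, then $\HH^h$ is a deterministic multiple of $\mu$.
\end{thm}

\begin{thm}[Phase transition]\label{thm:phase}
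Suppose that Assumptions \ref{A} and \ref{B} hold.
\begin{enumerate}
\item If $\eta=0$, there are a gauge $h$ and a constant $c\in(0,\infty)$ such that $\HH^h=c\mu$ a.s. When $\Theta(x^2)=O(\Theta(x))$, any regularly varying gauge $h(r)\asymp r^d\Theta(\log(1/r))$ will do.
\item If $\eta>0$, then for every gauge, $\HH^h(T)\in\{0,\infty\}$ a.s.\ on $\{\mu(T)>0\}$. When $b(x)\asymp x^\beta$ with $\beta>\alpha$, the value is $0$ if and only if
\[
\int_0^1\Big(\frac{r^d}{h(r)}\Big)^{\frac{\omega-\beta}{\beta-\alpha}}\frac{\D r}r=\infty .
\]
\end{enumerate}
\end{thm}

In the second regime a packing measure takes over. Say that the decoration \textbf{can increase} if $\Q_1(\sup g>1)>0$. This is always so in the critical case.

\begin{thm}[Exact packing measure]\label{thm:pack}
Suppose that Assumptions \ref{A} and \ref{B} hold, that the decoration can increase, and that $\eta>0$ or $b(x)\asymp x^\alpha$. Then there is a constant $c\in(0,\infty)$ such that a.s.
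\[
\PP^h=c\mu,\qquad\text{where }h(r)=r^d(\log\log(1/r))^{1-d}\text{ for small }r.
\]
\end{thm}

Thus, for every critical ssMt satisfying our assumptions, the measure given by the derivative martingale is an exact Hausdorff or packing measure, and so depends on the metric alone. Criticality leaves no trace in the gauges, although it changes the definition of $\mu$ and makes its mean infinite.

Beyond dimensions \cite{HM,BCR,CHQ}, the closest published results concern L\'evy trees. Duquesne and Le Gall \cite{DLG} found the Hausdorff gauge $r^2\log\log(1/r)$ of the Brownian tree. Duquesne found the exact packing measure of L\'evy trees \cite{Duq12} and showed that non-Brownian stable trees have no regularly varying exact Hausdorff gauge \cite{Duq10}. Exact gauges for random recursive sets go back to \cite{GMW}, and Watanabe \cite{Wat} gave an existence criterion on Galton--Watson boundaries. In \cite{Duq10,Wat} the integral tests only govern typical points and leave out a $\mu$-null set. Theorem \ref{thm:test} has no exceptional set. As a by-product, our method also yields the test conjectured in \cite{DLG} for stable trees (Corollary \ref{cor:stable}).

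\paragraph{Heavy balls and the backward spine.}
A ball in $T$ is not a subtree. A small ball centred at a leaf may meet a branch with a much larger decoration, and then it collects the many small subtrees grafted on that branch. This is the source of the phase transition. A related effect was seen in the Brownian cactus, where typical and mean volumes of balls have different exponents \cite{CLM}.

We use three tools. First, we read the spine from a point towards the root, in the spirit of Aldous' fringe distributions \cite{Ald}. In this direction it is an unconditioned L\'evy process even at criticality, and the barrier of \cite{CHQ} only costs a constant. Second, we prove a weighted form of the density theorem of Rogers and Taylor \cite{RT}, in which the threshold for using a ball is relaxed from scale to scale. This removes the exceptional set. Third, a supersolution gives sharp exponential moments for the mass of a ball.

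\medskip
Section \ref{sec:back} recalls the facts we need and introduces the backward spine. Section \ref{sec:haus} reduces the integral test to two tail estimates, which are established in Section \ref{sec:heavy}. Section \ref{sec:pack} deals with the packing measure.

\tableofcontents

\section{Background and the backward spine}\label{sec:back}

\subsection{Background}

Replacing $g$ by $g^\alpha$ leaves the metric unchanged and multiplies $\mu$ by a constant. It turns $b(x)$ into $b(x^{1/\alpha})$ and changes $k(h)$ by a bounded factor. \emph{Except in the examples, we therefore take $\alpha=1$ and $\omega=d$.} The tree under $\Q_x$ is then the tree under $\Q_1$ with distances and decoration multiplied by $x$ and masses by $x^d$.

Sections \ref{sec:back} and \ref{sec:haus} use only Assumption \ref{A}. The positive constants $c,C$ may change from line to line. Fix $0<\delta<\frac14\min(1,d-1)$ such that $\kappa$ is finite on $[d-2\delta,d+2\delta]$, with $\kappa(d+\delta)<0$ in the subcritical case. In the critical case $\kappa(d+\delta)>0$.

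We write $|v|=d_T(\rho,v)$, $T_v$ for the subtree above $v$, $H(T)$ for the height, $\lambda$ for the length measure and $B(v,r)$ for closed balls. We put $r_n=\e^{-n}$. The tree is glued from segments indexed by the individuals $u$ of the Ulam tree. Along a segment the logarithm of the size is a L\'evy process, and length grows at a rate equal to the size. The word \emph{time} always refers to this L\'evy time. The individual $u$ is born at the point $\rho_u$ with size $\chi(u)$ and generates a subtree $T_u$. We use the Markov properties of \cite{BCR} and the following facts. Results of \cite{BCR} are numbered as they are quoted in \cite{CHQ}.

\medskip\noindent\textbf{Compactness.} The heights and the maximal decorations of the trees $T_u$, $|u|=n$, tend to $0$ uniformly as $n\to\infty$ \cite[Lemma 2.1 and Section 2.2]{CHQ}.

\medskip\noindent\textbf{The harmonic measure.} The measure $\mu$ is finite, is non-zero with positive probability, and gives no mass to the segments. With $w(x)=x^d$ in the subcritical case and $w(x)=x^d\log(1/x)$ in the critical case,
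\begin{equation}\label{eq:mu}
\mu(T_u)=\lim_{n\to\infty}\sum_{|u'|=n}w(\chi(uu')).
\end{equation}
By \cite[Proposition 2.15]{BCR} and \cite[Theorem 4.4]{CHQ}, there are $c_0>0$ and $\gamma_j\downarrow d$ such that a.s.
\begin{equation}\label{eq:conv}
c_0(\gamma_j-d)\,g^{\gamma_j-1}\lambda\longrightarrow\mu\quad\text{weakly}.
\end{equation}
In particular, the restriction of $\mu$ to a grafted subtree is the harmonic measure of that subtree.

\medskip\noindent\textbf{Tails.} The mass $\mu(T)$ has moments of all orders in $(0,1)$, and
\begin{equation}\label{eq:height}
\Q_x(H(T)\ge r)\le C(x/r)^d .
\end{equation}
In the subcritical case $\mu(T)$ is integrable and \eqref{eq:height} follows from \cite[Lemma 2.6]{BCR}. In the critical case, under $\Q_1$, the tree pruned at level $M$ differs from $T$ with probability at most $M^{-d}$. Its mean mass is $O(\log M)$, and the $(d+\delta)$-th moment of its height is $O(M^\delta)$ \cite[Lemma 3.3, Proposition 3.7, Lemma 3.8]{CHQ}. Both claims follow from Markov's inequality.

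\medskip\noindent\textbf{Many-to-one formula.} Define $\hat\La$ by
\[
\int F\,\D\hat\La=\int\sum_{j\ge0}\e^{dy_j}F\big(y_j,(y_i)_{i\ne j}\big)\La(\D\yy).
\]
Let $\hat\xi$ be the L\'evy process with Laplace exponent $\kappa(d+\cdot)$, whose jumps are the coordinates $y_0$ of the atoms $(t,\yy)$ of a Poisson measure with intensity $\D t\,\hat\La(\D\yy)$. Run a segment with size $x\e^{\hat\xi}$ up to time $s$. At each atom, graft independent ssMt with initial sizes $x\e^{\hat\xi_{t-}+y_i}$, $i\ge1$. At the tip $v_s$, graft one more with initial size $x\e^{\hat\xi_s}$. If $T^{(s)}$ is the resulting tree, then for $F\ge0$,
\begin{equation}\label{eq:mto}
\Q_x\Big[\int_Tg(v)^{d-1}F(T,v)\,\lambda(\D v)\Big]=x^d\int_0^\infty E\big[F(T^{(s)},v_s)\big]\,\D s .
\end{equation}
This is the spinal decomposition of the branching L\'evy process \cite[Lemma 2.3]{BM}, integrated over time; see also \cite[Proposition 5.7]{BCR} and \cite[Section 4.1]{CHQ}.

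\subsection{The backward spine}

Under $P_y$, set $X_s=y\e^{-\hat\xi_s}$ and $D_s=\int_0^sX_t\,\D t$. For each atom $(s,\yy)$, graft independent ssMt with initial sizes $X_s\e^{y_i}$, $i\ge1$, at the point $D_s$ of a half-line. We call this structure the \textbf{backward spine}, and the point $0$ its origin. The process $\log X$ is not constant and has mean drift $-\kappa'(d)\ge0$, so $\limsup X_s=D_\infty=\infty$.

Add an independent tree with law $\Q_y$ at the origin and remove everything beyond $D_s$. This gives a tree $\check T^{(s)}$, which we root at $D_s$. Reverse time on $[0,s]$ in \eqref{eq:mto} and change variables to $y=x\e^{\hat\xi_s}$. We get
\begin{equation}\label{eq:dual}
\int_1^\e\Q_x\Big[\int_Tg(v)^{d-1}F(T,v)\lambda(\D v)\Big]\frac{\D x}x
=\int_0^\infty E_y\Big[\int_0^\infty X_s^d\one_{1\le X_s\le\e}F(\check T^{(s)},0)\,\D s\Big]\frac{\D y}y .
\end{equation}

For a barrier $M\ge\e$, put $\Q^M=\int_1^\e\Q_x[\,\cdot\,;\sup g\le M]\,\D x/x$. Let $O\subset T$ be a measurably defined set of points and $\mathcal E$ an event for the backward spine. We say that $O$ \textbf{forces} $\mathcal E$ if, for every $s$, the event $\mathcal E$ occurs whenever the origin belongs to $O$ in $\check T^{(s)}$.

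\begin{lem}\label{lem:transfer}
There is a constant $C_M$ for which the following statements hold.
\begin{enumerate}
\item If $O$ forces $\mathcal E$ and $\Phi\ge0$, then
\[
\Q^M\Big[\int_O\Phi(T_v)\lambda(\D v)\Big]\le C_M\int_0^My^{-d}\,\Q_y[\Phi]\,P_y(\mathcal E)^{1/2}\,\D y.
\]
\item If $O$ is open and $O\cap\{v:\mu(T_v)\le\varepsilon\}$ forces $\mathcal E$ for some $\varepsilon>0$, then
\[
\Q^M[\mu(O)]\le C_M\limsup_{y\to0}P_y(\mathcal E)^{1/2}.
\]
\item Let $O$ force $\mathcal E$, with $P_y(\mathcal E)^{1/2}\le\varepsilon(1+y/r)^\delta$ for all $y$. Consider the sets $S\subset\{|z|>r\}$ with mutual distances $>r$ and with $B(z,r/2)\subset O$ for all $z\in S$. Their cardinalities are all bounded by one random variable, whose $\Q^M$-integral is at most $C_M\varepsilon r^{-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau$ be the time spent by $X$ in $[1,\e]$ before exceeding $M$. From any point of $[1,\e]$, the process has a fixed positive chance to exceed $M$ within a fixed time. So $\tau$ has a geometric tail, uniformly in $y$. By \eqref{eq:dual}, the left side in (1) is at most $\e^d\int_0^My^{-d}\Q_y[\Phi]E_y[\tau\one_{\mathcal E}]\,\D y$, and we apply Cauchy--Schwarz.

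For (2), \eqref{eq:conv} and Fatou's lemma bound $\Q^M[\mu(O)]$ by $\liminf c_0(\gamma_j-d)\Q^M[\int_Og^{\gamma_j-1}\D\lambda]$. By (1) this is at most
\[
C_M\liminf_j\,(\gamma_j-d)\int_0^My^{\gamma_j-d-1}\big(P_y(\mathcal E)^{1/2}+\Q_y(\mu(T)>\varepsilon)\big)\D y .
\]
The measures $(\gamma_j-d)y^{\gamma_j-d-1}\D y$ on $[0,M]$ converge to the Dirac mass at $0$, which gives (2).

For (3), the ancestors of $z\in S$ at distance between $r/4$ and $r/2$ from $z$ form disjoint segments. Hence $\#S\le4r^{-1}\lambda\{v\in O:H(T_v)\ge r/4\}$. By (1) and \eqref{eq:height}, the integral of this bound is at most $C_M\varepsilon r^{-1}\int_0^\infty(y\vee r)^{-d}(1+y/r)^\delta\D y\le C_M\varepsilon r^{-d}$.
\end{proof}

Fix $R\ge1$ and cut time into \textbf{blocks} $((j-1)R,jR]$, $j\ge1$. Let $S_j=X_{jR}$. The blocks, with their grafted trees and rescaled by $S_{j-1}$, are i.i.d. Let $Z_j$ be $R$ times the supremum of $X$ over block $j$. It bounds both $S_j$ and the length of the block, and $E_1[Z_1^\delta]<\infty$ by Doob's inequality. Set $\sigma(\ell)=\min\{j\ge0:S_j\ge\ell\}$.

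\begin{lem}\label{lem:passage}
Let $0<\theta\le\delta$. Suppose that $Z'_j/S_{j-1}$ is a fixed non-negative function of the rescaled $j$-th block, with a finite moment of order $\theta$. Then $E_y[(\sum_{1\le j\le\sigma(\ell)}Z_j')^\theta]\le C\ell^\theta$ for all $y,\ell>0$.
\end{lem}

\begin{proof}
We may take $y<\ell=1$, and we write $\sigma=\sigma(1)$. By subadditivity of $z\mapsto z^\theta$, it suffices to bound $\Sigma_n=E_y[\sum_{j<\sigma\wedge n}S_j^\theta]$. We have $E_1[S_1^\theta]=\e^{R\kappa(d-\theta)}=1+2\varepsilon$ with $\varepsilon>0$. Choose $a\ge1$ such that $E_1[S_1^\theta;S_1>a]\le\varepsilon$. Since $S_j<1$ for $j<\sigma$,
\[
2\varepsilon\Sigma_n=E_y[S_{\sigma\wedge n}^\theta]-y^\theta\le a^\theta+\varepsilon\Sigma_n .\qedhere
\]
\end{proof}

\subsection{Examples}

\begin{Ex}[A critical family]
Take the characteristics of A\"id\'ekon \& Da Silva \cite{ADS}, recalled in \cite[Example 2.7]{CHQ}, with any index $\alpha\in(0,2)$. The tree is critical, with $\omega=2$ and $b(x)\asymp x$. For $\alpha\ge1$, $\mu$ is a multiple of the Hausdorff measure with gauge $r^d\log\log(1/r)$, and for $\alpha<1$ there is no exact Hausdorff gauge. For $\alpha\le1$, Theorem \ref{thm:pack} applies. At $\alpha=1$ the tree is Brownian, and we recover the gauges of \cite{DLG} and \cite{Duq12}.
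\end{Ex}

\begin{Ex}[The Brownian growth-fragmentation tree]
This subcritical tree describes the Brownian disk sliced at heights \cite{BCK,LGR}. Here $\alpha=1/2$, $\omega=2$ and $b(x)\asymp x^{3/2}$. There is no exact Hausdorff gauge: for instance $r^4\log^u(1/r)$ gives measure $0$ if $u\le2$ and $\infty$ if $u>2$. The volume measure is a multiple of the packing measure with gauge $r^4(\log\log(1/r))^{-3}$.
\end{Ex}

\section{Hausdorff measures on ssMt}\label{sec:haus}

We measure the frequency of heavy balls by two non-increasing functions. With $m=\mu(B(\rho,1))$, let
\[
G(t)=\int_0^\infty x^{-d}\,\Q_x[m;m>t]\,\D x .
\]
Let $q(t)$ be the $P_1$-probability that the trees grafted during the first block carry mass at least $t$ within distance $R$ of the origin.

\begin{prop}[A general criterion]\label{prop:crit}
Let $p$ be a positive, bounded, non-increasing function such that, for some $s>0$,
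\begin{equation}\label{eq:decr}
p(at)\le Ca^{-s}p(t),\qquad a,t\ge1 .
\end{equation}
Suppose that, for some $R$ and $C$, we have $G(Ct)\le Cp(t)$ and $p(t)\le Cq(t/C)$ for all large $t$. Then \eqref{eq:test} holds for every gauge, with $k(h)$ defined from this $p$ as in \eqref{eq:k}.
\end{prop}

It suffices to prove \eqref{eq:test} under every $\Q^M$, that is, under $\Q_x$ for almost every $x\in[1,\e]$. Indeed, multiplying distances by $x$ amounts to replacing $h$ by $h(x\,\cdot)$, and $k(h(x\,\cdot))=x^dk(h)$. Since $h(xr/\e)\le h(r)\le h(xr)$ for such $x$, the bounds for $h$ and $h(\cdot/\e)$ give \eqref{eq:test} under $\Q_1$ with a larger constant. Scaling then gives it under every $\Q_x$.

\subsection{The lower bound}

If $v$ is an ancestor of $z$ at distance between $r$ and $2r$, then $B(z,r)\subset T_v\cap B(v,3r)$. Writing $m_v$ for the mass of the latter set, we get
\[
\mu\{z:|z|>2r,\ \mu(B(z,r))>t(3r)^d\}\le r^{-1}\int_Tm_v\one_{m_v>t(3r)^d}\,\lambda(\D v).
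\]
By Lemma \ref{lem:transfer}(1) and scaling, the $\Q^M$-integral of the right side is at most $3C_MG(t)$.

Let $0<a<k(h)$ and $t_n=h(r_{n+1})/(ar_{n+2}^d)$. By monotonicity $\sum p(t_n)<\infty$, so $t_n\to\infty$ and $\sum G(Ct_n)<\infty$. By Borel--Cantelli, a.s., $\mu$-almost every $z$ satisfies $\mu(B(z,r_n))\le Ch(r_{n+1})/a$ for large $n$. Hence $\mu(B(z,r))\le Ch(r)/a$ for small $r$. A set of diameter $r$ containing $z$ lies in $B(z,r)$, so the mass distribution principle gives $\HH^h\ge a\mu/C$.

\subsection{A weighted covering lemma}

The next lemma is deterministic. We write $\HH^h_\varepsilon$ for the infimum over covers by sets of diameter at most $\varepsilon$, and $A^\varepsilon$ for the closed $\varepsilon$-neighbourhood of $A$.

\begin{lem}\label{lem:cover}
Let $0<a_{n_0}\le\dots\le a_N$. For $n_0-1\le n\le N$, put
\[
U_n=\{z:|z|>2r_{n_0}\text{ and }a_j\,\mu(B(z,r_j))<h(6r_j)\text{ for all }n_0\le j\le n\}.
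\]
Then for every $A\subset T$,
\[
\HH^h_{6r_{n_0}}(A\setminus U_N)\le h(6r_{n_0})+a_{n_0}\,\mu(A^{4r_{n_0}})+\sum_{n=n_0}^{N-1}(a_{n+1}-a_n)\,\mu(U_n).
\]
\end{lem}

\begin{proof}
We select centres in stages $n=n_0,\dots,N$, starting with the root as a centre of rank $n_0$. At stage $n$, a centre of rank $j\le n$ \emph{reaches} the points within distance $2r_j+r_{j+1}+\dots+r_n$, which is less than $3r_j$. As long as some point of $U_{n-1}\setminus U_n$ is not reached, we add it as a centre of rank $n$. This stops by compactness. At the end of stage $n$, every point outside $U_n$ is reached.

To a centre $z\ne\rho$ of rank $n$, attach the ball $B_z=B(z,r_n)$. These balls are disjoint, and $h(6r_n)\le a_n\mu(B_z)$. If $n>n_0$, we also have $B_z\subset U_{n-1}$. Otherwise a point of $B_z$ would be reached at stage $n-1$, so $z$ would be reached at the start of stage $n$.

Cover $A\setminus U_N$ by those of the balls $B(z,3r_n)$ that meet $A$, where $z$ is a centre and $n$ its rank. For these, $B_z\subset A^{4r_{n_0}}$. The ball around the root costs $h(6r_{n_0})$. For the others, write $a_n=a_{n_0}+\sum_{j=n_0}^{n-1}(a_{j+1}-a_j)$ and use that the balls $B_z$ of rank greater than $j$ are disjoint subsets of $U_j$.
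\end{proof}

\subsection{The upper bound}

We first show that the backward spine has essentially independent chances of meeting a heavy ball at the different scales.

\begin{lem}\label{lem:fail}
There are constants $K_1,c_1,C$ with the following property. Given $n_0\le N$ and any positive numbers $t_n$, let $\mathcal E$ be the event that, for every $n_0\le n\le N$, the grafted trees carry mass less than $t_nr_n^d$ within distance $r_n/2$ of the origin. Then
\[
P_y(\mathcal E)^{1/2}\le C(1+y/r_N)^\delta\exp\Big(-c_1\sum_{n=n_0}^Nq(K_1t_n)\Big).
\]
\end{lem}

\begin{proof}
Let $K\ge1$ be a large constant, $L>\log K$ an integer, and $K_1=(2K(1+R))^d$. Keep only the indices $n$ in the residue class modulo $L$ that contributes most to the sum. List the levels $r_n/(2K(1+R))$ of these indices as $\ell_1<\ell_2<\cdots$. If $\ell_i$ comes from $n$, set $q_i=\frac\delta4q(K_1t_n)$. Put $\sigma_0=0$, $\sigma_i=\sigma(\ell_i)$ and
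\[
Y_i=\ell_i^{-1}\sum_{\sigma_{i-1}<j\le\sigma_i}Z_j .
\]
Let $\mathcal F_i$ be generated by the first $\sigma_i$ blocks. By Lemma \ref{lem:passage}, $E_y[Y_i^\delta\mid\mathcal F_{i-1}]\le C$, where $C$ does not depend on $K$ or $L$.

Call $i$ \emph{good} if $y+\sum_{j\le i}\ell_jY_j\le K\ell_i$. In this case $\ell_i\le S_{\sigma_i}\le K\ell_i<\ell_{i+1}$, and block $\sigma_i+1$ starts within distance $K\ell_i$ of the origin. Call $i$ a \emph{success} if it is good and the rescaled block $\sigma_i+1$ realises the event defining $q(K_1t_n)$. A success puts mass at least $t_nr_n^d$ within distance $r_n/2$ of the origin, and so rules out $\mathcal E$. It is decided by the first $\sigma_{i+1}$ blocks, and given $\mathcal F_i$ it has probability at least $q_i\one_{i\text{ good}}$. Since $(1-z)\e^z\le1$, successive conditioning gives
\begin{equation}\label{eq:trials}
E_y\Big[\one_{\text{no success}}\exp\Big(\sum_iq_i\one_{i\text{ good}}\Big)\Big]\le1 .
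\end{equation}
By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
P_y(\mathcal E)^2\le\e^{-\sum q_i}\,E_y\Big[\exp\Big(\sum_iq_i\one_{i\text{ not good}}\Big)\Big].
\end{equation}

If $i$ is not good, then either $y>K\ell_i/2$, or $A_{ji}=\{Y_j>\frac K6\e^{(i-j)/2}\}$ occurs for some $j\le i$. The first alternative concerns at most $C+\log(1+y/r_N)$ indices, and contributes a factor at most $C(1+y/r_N)^{\delta/4}$ to \eqref{eq:cs}. For the second, telescoping and $q_i\le\delta/4$ give
\[
\exp\Big(\sum_{i\ge j}q_i\one_{A_{ji}}\Big)\le1+\sum_{i\ge j}2q_i\,\e^{\delta(i-j)/4}\one_{A_{ji}} .
\]
Given $\mathcal F_{j-1}$, the right side has mean at most $1+CK^{-\delta}\sum_{i\ge j}q_i\e^{-\delta(i-j)/4}$. For $K$ large, the product of these bounds over $j$ is at most $\exp(\frac12\sum q_i)$. Inserting this in \eqref{eq:cs} proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Proposition \ref{prop:crit}]
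Since $p$ is bounded and $q$ is non-increasing, there are $c_2>0$ and $K_2\ge1$ such that $c_1q(K_1t)\ge\tilde p(t):=c_2p(K_2t)$ for all $t>0$. Let $a>k(h)$, $a_*=K_2(6\e)^da$ and $\varphi_n=h(6r_n)/r_n^d$. Comparing with the integral in \eqref{eq:k} over $[6r_n,6\e r_n]$, we see that
\begin{equation}\label{eq:div}
\sum_n\tilde p(\varphi_n/a_*)=\infty .
\end{equation}
Fix $n_0\ge1$ and put $\varepsilon=2^{-n_0}a_*$. Starting from $I_{n_0-1}=0$, define recursively
\[
a_n=\max\big(a_*,\varepsilon\e^{I_{n-1}/2}\big),\qquad t_n=\varphi_n/a_n,\qquad I_n=I_{n-1}+\tilde p(t_n).
\]
By \eqref{eq:div}, $I_n\to\infty$. We claim that $t_n\le1$ for infinitely many $n$. If not, \eqref{eq:decr} gives for large $n$
\[
\tilde p(\varphi_n/a_*)\le C(a_*/a_n)^s\,\tilde p(t_n)\le C(a_*/\varepsilon)^s\,\e^{-sI_{n-1}/2}(I_n-I_{n-1}).
\]
This is summable because $I$ has bounded increments, which contradicts \eqref{eq:div}. We can thus choose $N$ with $\varphi_N\le a_N=\varepsilon\e^{I_{N-1}/2}$. Note also that $\e^{-I_n}=(\varepsilon/a_{n+1})^2$ whenever $a_{n+1}>a_n$. Therefore
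\begin{equation}\label{eq:small}
\varphi_N\e^{-I_N}\le\varepsilon,\qquad\sum_{n\ge n_0}(a_{n+1}-a_n)\e^{-I_n}\le\int_{a_*}^\infty\frac{\varepsilon^2}{z^2}\,\D z\le\varepsilon .
\end{equation}

Apply Lemma \ref{lem:cover} with these weights. The set
\[
O_n=\{v:|v|>r_{n_0}\text{ and }\mu(B(v,r_j/2))<t_jr_j^d\text{ for all }n_0\le j\le n\}
\]
is open and contains $U_n$. It forces the event of Lemma \ref{lem:fail} for the scales $n_0,\dots,n$. By Lemma \ref{lem:transfer}(2), $\Q^M[\mu(U_n)]\le C_M\e^{-I_n}$.

It remains to cover $U_N$. Take a maximal subset $S$ of $U_N$ with mutual distances $>r_N$. The balls $B(z,r_N)$, $z\in S$, cover $U_N$ at a cost of at most $\varphi_Nr_N^d$ each, and $B(z,r_N/2)\subset O_N$. By Lemma \ref{lem:transfer}(3), $\#S$ is bounded by a variable with integral at most $C_M\e^{-I_N}r_N^{-d}$. In view of \eqref{eq:small}, we have for all $A$ simultaneously
\[
\HH^h_{6r_{n_0}}(A)\le h(6r_{n_0})+a_*\mu(A^{4r_{n_0}})+\mathrm{Err}_{n_0},\qquad\Q^M[\mathrm{Err}_{n_0}]\le C_M2^{-n_0}a_* .
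\]
Letting $n_0\to\infty$, we find that a.s.\ $\HH^h(A)\le a_*\mu(A)$ for all closed sets $A$, and hence for all Borel sets. Finally let $a\downarrow k(h)$.
\end{proof}

\subsection{Identification with the harmonic measure}

\begin{lem}\label{lem:ident}
Let $h$ vary regularly with index $d$, and let $\nu$ be $\HH^h$ or $\PP^h$. If $\nu\le C\mu$ a.s., then $\nu=c\mu$ a.s.\ for a constant $c\ge0$.
\end{lem}

\begin{proof}
We follow \cite[Proposition 6.4]{ABM}; for the measurability of $\nu(T)$ see \cite{MM}. Multiplying distances by $x$ multiplies $\nu$ by $x^d$, and $\nu$ does not charge the segments. Under $\Q_1$, both $\nu(T)$ and $\mu(T)$ therefore satisfy $Z=\sum_{|u|=n}\chi(u)^dZ_u$, where the $Z_u$ are i.i.d.\ copies of $Z$, independent of the generations before $n$.

The convex function $\gamma\mapsto\Q_1[\sum_i\chi(i)^\gamma]$ equals $1-\kappa(\gamma)/\psi(\gamma)$ near $d$, where the Laplace exponent $\psi$ of one individual is negative \cite[Section 2.2]{CHQ}. So it equals $1$ at $d$, exceeds $1$ on $[0,d)$, and is finite somewhere on $[0,d)$. Under these conditions, the law of a finite non-zero solution $Z\ge0$ is unique up to a constant factor \cite[Theorem 3.1]{ABM}. Hence $\nu(T)$ has the law of $c\mu(T)$ for some $c\ge0$.

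It follows that $\e^{-\nu(T)}$ and $\e^{-c\mu(T)}$ have the same conditional mean given the generations before $n$. Letting $n\to\infty$ gives $\nu(T)=c\mu(T)$ a.s. The same holds for every $T_u$, and these sets determine both measures.
\end{proof}

\section{Heavy balls}\label{sec:heavy}

From now on we also suppose Assumption \ref{B}, except in Section \ref{sec:stable}. Since $\kappa$ is finite near $d$, we have $b(x)=O(x^\gamma)$ for some $\gamma<d$, and so $\eta<d-1$. We decrease $\delta$ so that $4\delta<d-1-\eta$. Potter's bounds read
\begin{equation}\label{eq:potter}
c\,a^{\eta-\delta}\le\Theta(ax)/\Theta(x)\le Ca^{\eta+\delta},\qquad a,x\ge1 .
\end{equation}
Note also that $b(x)\le x\Theta(x)$ and that $\Theta(x)/\log(\e x)$ is non-decreasing. Our aim is to show that $G$ and $q$ match.

\begin{prop}\label{prop:tails}
There are constants $R,c,C$ such that, for all large $y$,
\[
G(C\Theta(y))\le C\,\Theta(y)y^{1-d}\qquad\text{and}\qquad q(c\Theta(y))\ge c\,\Theta(y)y^{1-d}.
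\]
\end{prop}

\subsection{The upper tail estimate}

With $\partial=x\frac{\D}{\D x}$ and the convention $f(0)=0$, let
\[
\LL f(x)=\tfrac12\sigma^2\partial^2f(x)+\mathrm a\,\partial f(x)+\int\Big(\sum_{i\ge0}f(x\e^{y_i})-f(x)-y_0\one_{|y_0|\le1}\partial f(x)\Big)\La(\D\yy),
\]
so that $\LL x^\gamma=\kappa(\gamma)x^\gamma$. Put $W_0=w+x^{d+\delta}$ in the subcritical case and $W_0=w-x^{d+\delta}$ in the critical case. In both cases $\LL W_0=-|\kappa(d+\delta)|x^{d+\delta}$.

Choose positive $C^2$ functions $W$ and $W^*$ that equal $W_0$ near $0$, satisfy $|\partial f|+|\partial^2f|\le Cf$, and are such that $W\asymp\Theta$ and $W^*\asymp x^{d-\delta}$ on $[1,\infty)$. For $W$, it is enough to smooth $\Theta$ in logarithmic scale. To absorb non-linear terms, set $V(x)=x^{d+\delta}$ for $x\le1$, $V(x)=x^\delta\Theta(x)$ for $x>1$, and
\[
\mathcal V(x)=V(x)+\int\Big(V(x\e^{y_0})\one_{|y_0|>1}+\sum_{i\ge1}V(x\e^{y_i})\Big)\La(\D\yy).
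\]

\begin{lem}\label{lem:super}
There are $K_0,c_3>0$ such that $\LL W^*\le K_0xW^*$ and $\LL W+c_3\mathcal V\le K_0xW$ on $(0,\infty)$.
\end{lem}

\begin{proof}
Let $f$ be $W$ or $W^*$. The difference $f-W_0$ vanishes near $0$ and is $O(x^{d+2\delta})$, so $\LL(f-W_0)=O(x^{d+2\delta})$ near $0$. Also $V\le Cx^{d+\delta}$ everywhere, so $\mathcal V\le Cx^{d+\delta}$. For small $c_3$, both left sides are therefore negative on some interval $(0,x_1]$.

Let $x\ge x_1$. All terms other than the sums over $i\ge1$ are $O(x^\delta f(x))$, by Taylor's formula for $|y_0|\le1$ and by the growth of $f$ and $V$ for $|y_0|>1$. The functions $W^*$, $W$ and $V$ are at most $Cx^{d-\delta}$, so the sums over $i\ge1$ contribute $O(x^{d-\delta})$. This settles the case of $W^*$, and that of $W$ for $x\le1$. It remains to show that
\[
\int\sum_{i\ge1}(W+V)(x\e^{y_i})\,\La(\D\yy)\le Cx\Theta(x),\qquad x\ge1 .
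\]
By \eqref{eq:potter}, the terms with $y_i>0$ contribute $O(x^\delta\Theta(x))$. For an integer $j\le\log x$, the terms with $\e^j<x\e^{y_i}\le\e^{j+1}$ have intensity at most
\[
b(x\e^{-j})\le Cx\Theta(x)\,\e^{-j(1+\eta)+\delta|j|}.
\]
Each of them is at most $C\e^{j(\eta+2\delta)}$ if $j\ge0$, and at most $C\e^{j(d-\delta)}$ if $j<0$. The sum over $j$ converges because $3\delta<1$ and $2\delta<d-1-\eta$.
\end{proof}

For $y\ge1$, let $m_y$ be the mass of the points of $B(\rho,1)$ whose line of descent never has size above $y$.

\begin{lem}\label{lem:moments}
We have $\Q_x[m]\le CW(x)$ for all $x>0$. There is $\varepsilon>0$ such that, for $y\ge1$, $x\le y$ and $\theta=\varepsilon\log(\e y)/\Theta(y)$,
\[
\Q_x[m-m_y]\le C\Theta(y)y^{\delta-d}W^*(x),\qquad\Q_x[\e^{c\theta m_y}]\le\e^{\theta W(x)} .
\]
\end{lem}

\begin{proof}
For $f=W$ or $W^*$, give a particle of size $z$ at height $D$ the $f$-weight $\e^{-K_0D}f(z)$. Consider the weight of the ancestor plus the weights at birth of the children it has had so far. By It\^o's formula and Lemma \ref{lem:super}, this is a non-negative local supermartingale. By induction, the total weight at birth of generation $n$ has mean at most $f(x)$. If we stop every line of descent when its size first exceeds $y$, the same bound holds for the total weight of the stopped particles.

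For large $j$, all the trees $T_u$ with $|u|=j$ have height and decoration at most $1$, and $m\le\sum\mu(T_u)$, where the sum is over those with $|\rho_u|\le1$. Since $W\sim w$ at $0$, \eqref{eq:mu} and Fatou's lemma give
\begin{equation}\label{eq:liminf}
\e^{-2K_0}m\le\liminf_{n\to\infty}\sum_{|u|=n}\e^{-K_0|\rho_u|}W(\chi(u)).
\end{equation}
The same holds for $m_y$, with the sum restricted to the lines that have not been stopped. The bound $\Q_x[m]\le CW(x)$ follows. Apply this bound to the stopped particles of height at most $1$. As $W(z)\le C\Theta(y)y^{\delta-d}W^*(z)$ for $z\ge y$, we obtain the estimate on $m-m_y$.

We turn to the exponential moment. Let $\widetilde W=W\one_{(0,\e y]}$ and $e_2(z)=\e^z-1-z$. The function $e_2$ is convex. For $z\ge0$ and $|u|\le1$, it satisfies $e_2(uz)\le u^2e_2(z)$ and $e_2(z)\le z^2\e^z$. We have $\theta\le\varepsilon$, and the monotonicity of $\Theta(z)/\log(\e z)$ gives
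\begin{equation}\label{eq:log}
\theta\widetilde W(z)\le C\varepsilon\log(\e(z\vee1)).
\end{equation}
Hence for any fixed $C'$, if $\varepsilon$ is small enough, then for all $0<\theta'\le\theta$ and all $z$,
\begin{equation}\label{eq:e2}
e_2\big(C'\theta'\widetilde W(z)\big)\le C\varepsilon\theta'V(z).
\end{equation}

Let $Y$ be $\theta$ times the $\widetilde W$-weight of the ancestor and its children, stopped when the ancestor exceeds $y$. Suppose that the ancestor has size $x\le y$ and height $D$, and put $\theta'=\theta\e^{-K_0D}$. An atom $\yy$ makes $Y$ jump by $\sum_{i<\Delta}J_i$, where
\[
J_0=\theta'\big(\widetilde W(x\e^{y_0})-W(x)\big),\qquad J_i=\theta'\widetilde W(x\e^{y_i})\quad(i\ge1).
\]
Using $\widetilde W\le W$ and the convexity of $e_2$, the drift of $\e^Y$ is at most $\e^Y$ times
\[
\theta'\big(\LL W(x)-K_0xW(x)\big)+\tfrac12\sigma^2\big(\theta'\partial W(x)\big)^2+\int\sum_{i<\Delta}e_2(\Delta J_i)\,\La(\D\yy).
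\]
We have $|J_0|\le C|y_0|\theta'W(x)$ if $|y_0|\le1$, and $|J_0|\le\theta'\max(\widetilde W(x\e^{y_0}),W(x))$ in all cases. By \eqref{eq:e2}, the last two terms add up to at most $C\varepsilon\theta'\mathcal V(x)$. For $C\varepsilon\le c_3$, Lemma \ref{lem:super} shows that $\e^Y$ is a supermartingale.

This remains true for an individual born at any height. By induction on $n$, the exponential of $\theta$ times the $W$-weight of the unstopped part of generation $n$ has mean at most $\e^{\theta W(x)}$. We conclude with \eqref{eq:liminf} and Fatou's lemma, taking $c=\e^{-2K_0}$.
\end{proof}

\begin{proof}[Proof of the first bound in Proposition \ref{prop:tails}]
Let $t=K\Theta(y)$. The range $x>y$ contributes at most $C\int_y^\infty x^{-d}\Theta(x)\D x\le C\Theta(y)y^{1-d}$ to $G(t)$. For $x\le y$, use
\[
m\one_{m>t}\le2(m-m_y)+2m_y\one_{m_y>t/2}.
\]
As $\int_0^yx^{-d}W^*(x)\D x\le Cy^{1-\delta}$, the first term also contributes at most $C\Theta(y)y^{1-d}$. For the second, the inequality $z\le(\e^z-1)\e^{-z/2}$ for $z\ge0$, Lemma \ref{lem:moments} and \eqref{eq:log} give
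\[
\Q_x[m_y;m_y>t/2]\le\frac{\e^{\theta W(x)}-1}{c\theta}\,\e^{-c\theta t/4}\le CW(x)(\e y)^{C\varepsilon-c\varepsilon K/4}.
\]
The function $x^{-d}W(x)$ is integrable on $(0,\infty)$, so this contributes $O(y^{1-d})$ if $K$ is large.
\end{proof}

\subsection{The lower tail estimate: jumps and cascades}

We build heavy balls by prescribing jumps, either for a particle or for the backward spine. Let $\Gamma$ be a set of atoms with intensity $I\le C$, and let $\varepsilon>0$. By the compensation formula, there is $s_0=s_0(C,\varepsilon)>0$ such that for $s\le s_0$ the following event has probability at least $Is/2$: the first atom in $\Gamma$ occurs before time $s$, and until then the logarithm of the size stays within $\varepsilon$ of its initial value. We call this event a \textbf{move} of duration $s$.

\begin{proof}[Proof of the second bound in Proposition \ref{prop:tails}]
Let $f(z)=b(z)/(z\log(\e z))$, and pick $x_0\in[1,y]$ with $f(x_0)\ge\frac12\sup_{[1,y]}f$. Let $x_*$ be a large constant. If $x_0\ge x_*$ and $f(x_0)\ge1$, put $\nu=b(x_0)/x_0\ge1$. Otherwise $\sup_{[1,y]}f\le C$, and we reset $x_0=\nu=1$. In both cases,
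\begin{equation}\label{eq:nu}
\nu\ge c\,\Theta(y)\log(\e x_0)/\log(\e y).
\end{equation}
If $x_0>1$, the choice of $x_0$ gives $b(x_0\e^{-2})\le b(x_0)/2$. Let $\Gamma_0$ be the set of $\yy$ with $|y_0|\le1$ and $1<x_0\e^{y_i}\le\e^2$ for some $i\ge1$. Since $\La(|y_0|>1)<\infty$ and $x_*$ is large, $\La(\Gamma_0)\ge\nu x_0/(4\Delta)$.

All the distances and times below are bounded by constants, and we take $R$ larger than their sum.

\smallskip\noindent\emph{Step 1: one particle.} Fix a large constant $A$. We claim that a particle with size in $[x_0/A,Ax_0]$ produces mass at least $c\nu$ within distance $C$, with probability at least $c$. For $x_0=1$ this follows from scaling and $\Q_1(\mu(T)>0)>0$.

For $x_0>1$, run the particle for a time $1/x_0$. The number of atoms in $\Gamma_0$ is Poisson with mean at least $\nu/(4\Delta)$, and it exceeds half its mean with a probability bounded below independently of $x_*$. With probability close to $1$ for large $x_*$, the size stays within a factor $2$ of its initial value. Each of these atoms then gives a child with size in $[1/(2A),2A\e^2]$, within distance $2A$. Independently, each child produces mass at least $c$ within distance $C$ with probability at least $c$. The claim follows.

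\smallskip\noindent\emph{Step 2: one jump.} Let $x_0>1$. Consider the atoms of the backward spine that come from $\Gamma_0$ and in which the spine follows a child with $1<x_0\e^{y_i}\le\e^2$. Their intensity is at least $x_0^{-d}\La(\Gamma_0)$, and at most $\hat\La(|y_0|>1)<\infty$. Under $P_1$, a move of duration $s_0$ with these atoms brings $X$ into $[x_0/A,Ax_0]$ and grafts a particle with size in the same interval. By Step 1,
\begin{equation}\label{eq:jump}
q(c\nu)\ge c\,\nu x_0^{1-d}.
\end{equation}

\smallskip\noindent\emph{Step 3: a cascade.} We claim that, for a constant $C_1$ and all $n\ge1$,
\begin{equation}\label{eq:cascade}
q(c2^n\nu)\ge(\e x_0)^{-C_12^n}.
\end{equation}
Suppose first that $\La(-\infty<y_i<0)>0$ for some $i\ge1$. Choose $0<a_1<a_2$ such that $\Gamma=\{y_0\le a_2,\ -a_2\le y_i\le-a_1\}$ has positive measure. This measure is finite. Put $\varepsilon=a_1/2$ and $B=\e^{2a_2}$; we may assume $A\ge B$. A move turns a particle of size $x$ into at least two particles with sizes in $[x/B,Bx]$, one of which has size at most $x\e^{-a_1/2}$.

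Let $\mathcal I_j=[x_0B^j,x_0B^{j+1}]$. For $j\ge1$, a bounded number of moves turns a particle in $\mathcal I_j$ into two particles in $\mathcal I_{j-1}$. Indeed, split it once, and then for each of the two particles keep passing to the small child until the size is in $\mathcal I_{j-1}$. Give each move the duration $s_0/(j^2x_0B^j)$. The operation then uses a distance at most $Cj^{-2}$ and has probability at least $(\e x_0)^{-Cj}$. Now $\sum_jj2^{n-j}\le C2^n$. Together with Step 1, this shows that a particle in $\mathcal I_n$ produces mass at least $c2^n\nu$ within distance $C$, with probability at least $(\e x_0)^{-C2^n}$.

It remains to create such a particle from the backward spine. If $x_0>1$, start with the move of Step 2, which has probability at least $(\e x_0)^{-C}$. Then use the atoms that come from $\Gamma$ and in which the spine follows $y_i$. Each move multiplies $X$ by a factor in $[\e^{a_1/2},B]$ and grafts a particle whose size is within a factor $B$ of the new value of $X$. Stop after the first move at which $X\ge x_0B^{n+1}$. This takes at most $Cn$ moves, and the last particle grafted has size in $[x_0B^n,Cx_0B^n]$. A bounded number of further moves of this particle brings it into $\mathcal I_n$. With durations $s_0/(nx_0B^n)$, all this uses bounded time and distance, and has probability at least $(\e x_0)^{-Cn^2}$. This proves \eqref{eq:cascade}.

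In the remaining case of Assumption \ref{B}(ii), $\sigma^2>0$ and $b$ is bounded, so $x_0=1$. Take for $\Gamma$ a set of positive measure on which $y_0$ and $y_1$ are bounded, and let every $\mathcal I_j$ be $[1,2]$. The Brownian part steers a particle from a compact subset of $(0,\infty)$ into $[1,2]$ in time $s_0j^{-2}$, keeping it bounded, with probability at least $\e^{-Cj^2}$. Since $\sum_jj^22^{n-j}\le C2^n$, the same cascade works, started by a single move of the backward spine.

\smallskip\noindent\emph{Conclusion.} Let $J=\delta\log(\e y)/(C_1\log(\e x_0))$. If $J\ge2$, apply \eqref{eq:cascade} with $2^n\le J<2^{n+1}$. By \eqref{eq:nu} and \eqref{eq:potter}, we get $q(c\Theta(y))\ge(\e y)^{-\delta}\ge c\Theta(y)y^{1-d}$. If $J<2$ and $y$ is large, then $x_0>1$, and $\nu\ge c\Theta(y)$ by \eqref{eq:nu}. The bound then follows from \eqref{eq:jump} and $x_0\le y$.
\end{proof}

\subsection{The integral test and the phase transition}

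\begin{proof}[Proof of Theorem \ref{thm:test}]
For $t\ge1$, let $y(t)=\inf\{y\ge1:\Theta(y)>t\}$. By \eqref{eq:potter},
\begin{equation}\label{eq:p}
\Theta(y(t))\asymp t,\qquad p(t)\asymp t\,y(t)^{1-d},\qquad y(at)\ge c\,a^{1/(\eta+\delta)}y(t)\quad(a\ge1).
\end{equation}
So \eqref{eq:decr} holds with $s=\frac{d-1}{\eta+\delta}-1>0$. Proposition \ref{prop:tails} at $y=y(t)$ gives the other hypotheses of Proposition \ref{prop:crit}. The last assertion is Lemma \ref{lem:ident}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
If $\eta>0$, then $y(2t)\le Cy(t)$, so $p(t)\le Cp(2t)$. The convergence of the integral in \eqref{eq:k} does not depend on $a$, and $k(h)\in\{0,\infty\}$. If $b(x)\asymp x^\beta$ with $\beta>\alpha$, then in the original variables $\Theta(x)\asymp x^{\beta-\alpha}$ and $p(t)\asymp t^{-(\omega-\beta)/(\beta-\alpha)}$ for $t\ge1$. The values $t<1$ do not matter, since convergence of either integral forces $h(r)/r^d\to\infty$.

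If $\eta=0$, there is $K$ such that $y(Kt)/y(t)\to\infty$, and so $p(Kt)/p(t)\to0$. Choose $j_1<j_2<\cdots$ with $p(K2^{j_i})\le2^{-i}p(2^{j_i})$. Put $L_j=1/p(2^j)$ if $j$ is one of the $j_i$, and $L_j=j$ otherwise. Let $\varphi$ increase from $2^j$ to $2^{j+1}$ over consecutive intervals of lengths $L_j$, with $\log\varphi$ affine on each. As $L_j\to\infty$, the function $h(r)=r^d\varphi(\log(1/r))$ is increasing near $0$ and varies regularly with index $d$. We have $\int p(\varphi/2)=\infty$, and $\int p(K\varphi)<\infty$ by \eqref{eq:decr}. Thus $0<k(h)<\infty$, and Theorem \ref{thm:test} applies.

Suppose finally that $\Theta(x^2)\le C\Theta(x)$. Let $u=\log(1/r)$ be large and $t=\Theta(u)/a$. For small $a$ we have $y(t)\ge u^{2/\delta}$, so $p(t)\le Cy(t)^{-\delta}\le Cu^{-2}$. For large $a$ we have $y(t)\le u^{1/d}$, so $p(t)\ge c/u$. Hence $0<k(h)<\infty$ whenever $h(r)\asymp r^d\Theta(\log(1/r))$.
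\end{proof}

\subsection{Stable trees}\label{sec:stable}

Proposition \ref{prop:crit} does not require bounded degrees. We illustrate this on stable trees. For doubling gauges, the convergent case below is proved in \cite{DLG}, where the divergent case is conjectured; see also \cite[Section 1]{Duq10}.

\begin{Cor}\label{cor:stable}
Let $T$ be the stable tree with index $\gamma\in(1,2)$, and $d=\gamma/(\gamma-1)$. For every gauge $h$, a.s., $\HH^h(T)$ is $0$ or $\infty$ according as $\int_0^1(r^d/h(r))^{\gamma-1}\D r/r$ diverges or converges.
\end{Cor}

\begin{proof}
Decorate $v$ by the mass of $T_v$ raised to the power $1/d$. By \cite{Mie,BCR}, this is a subcritical ssMt satisfying Assumption \ref{A}, and $\mu$ is its mass measure. We apply Proposition \ref{prop:crit} with $p(t)=1\wedge t^{1-\gamma}$.

By scaling, $\int_0^\infty x^{-d}\Q_x\D x$ is a multiple of the excursion measure $\mathbf N$. We have $\mathbf N[m]=1$ and $\mathbf N[1-\e^{-\theta m}]=u(1)$, where $u'=\theta-u^\gamma$ and $u(0)=0$ \cite[Section 4]{DLG}. Hence $\mathbf N[\theta m-1+\e^{-\theta m}]\le\theta^\gamma$. Taking $\theta=1/t$ gives $G(t)\le Ct^{1-\gamma}$.

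The dislocation measure is a multiple of $E[\Sigma;(\Delta_j/\Sigma)_j\in\cdot\,]$, where the $\Delta_j$ are the jumps on $[0,1]$ of a $1/\gamma$-stable subordinator and $\Sigma$ is their sum \cite{Mie}. By Mecke's formula, the atoms of the backward spine carry a parameter $u$ with intensity $cu^{-1/\gamma}\D u$, and the grafted trees have masses $X_{s-}^d\Delta_j/u$. For $t\ge1$, the atoms with $u\le t^{-\gamma}$ have intensity $ct^{1-\gamma}$. At such an atom, the number of $j$ with $\Delta_j/u\in[1,2]$ is Poisson with mean at least $ct$. One move therefore gives $q(ct)\ge ct^{1-\gamma}$ for a suitable $R$.
\end{proof}

\section{Light balls and the packing measure}\label{sec:pack}

We now work under the hypotheses of Theorem \ref{thm:pack}, with $h$ as in its statement. The premeasure $\PP_0^h(A)$ is the limit as $\varepsilon\to0$ of the supremum of $\sum h(s_i)$ over families of disjoint balls $B(z_i,s_i)$ with $z_i\in A$ and $s_i\le\varepsilon$. The measure $\PP^h(A)$ is the infimum of $\sum\PP_0^h(A_i)$ over countable covers of $A$. By Lemma \ref{lem:ident} and scaling, it suffices to prove under each $\Q^M$ that $\PP^h\le C\mu$, and that $\PP^h(T)>0$ on $\{\mu(T)>0\}$.

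\subsection{The upper bound}

\begin{lem}\label{lem:light}
For all $y>0$ and $u\in(0,1)$, the $P_y$-probability that the grafted trees carry mass less than $cu^{d-1}$ within distance $1$ of the origin is at most $C\e^{-c/u}$.
\end{lem}

\begin{proof}
There is a constant $A$ such that $b(Ay)-b(y)\ge y$ for large $y$. This is clear if $b(x)\asymp x$. If $\eta>0$, let $F(y)=\Theta(y)/\log(\e y)$ and choose $A$ with $F(Ay)\ge4F(y)$ for large $y$. Some $z\in(y,Ay]$ then satisfies $b(z)\ge2F(y)z\log(\e z)\ge2b(y)+2y$.

We claim that, for every $y>0$, with $P_y$-probability at least $c$ the grafted trees carry mass at least $c$ within a fixed distance $C_2$ of the origin. Let $y$ be larger than a constant $y_*$. The atoms of the backward spine with $|y_0|\le1$ and $1/A<y\e^{y_i}\le1$ for some $i\ge1$ have intensity at least $cy$. With probability at least $c$, one of them occurs before time $1/y$ while $X$ stays in $[y/2,2y]$. It grafts a particle with size in $[1/(2A),2]$ within distance $2$, which proves the claim in this case. If $y<y_*$, Lemma \ref{lem:passage} shows that $X$ reaches $[y_*,\infty)$ within bounded distance with probability at least $1/2$, and we use the Markov property.

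Rescale the claim by $u$ and apply it at the points $0,C_2u,2C_2u,\dots$ of the half-line. These trials involve disjoint families of grafted trees. The mass within distance $1$ of the origin therefore dominates $cu^d$ times a binomial variable with parameters $\lfloor1/(C_2u)\rfloor$ and $c$. We conclude by Chernoff's bound.
\end{proof}

Let $a$ be a large constant, and call $B(z,s)$ \emph{light} if $\mu(B(z,s))<h(s)/a$. In a packing, consider the light balls with $r_{n+1}<s\le r_n$, and put $r=r_{n+1}$. At most one of them has $|z|\le r$. The other centres have mutual distances $>r$, and their balls of radius $r/2$ lie in
\[
O=\{v:|v|>r/2,\ \mu(B(v,r/2))<h(r_n)/a\}.
\]
Rescale Lemma \ref{lem:light} by $r/2$ and take $u=Ca^{-1/(d-1)}/\log n$. For large $a$, the set $O$ forces an event of probability at most $Cn^{-4}$, uniformly in $y$.

By Lemma \ref{lem:transfer}(3), the contribution of these balls to $\sum h(s_i)$ is bounded, uniformly over packings, by a variable with $\Q^M$-integral at most $h(r_n)(1+C_Mr_n^{-d}n^{-2})$. This is summable in $n$, so light balls a.s.\ do not contribute to $\PP_0^h$. The other balls of a packing of $A$ contribute at most $a\mu(A^\varepsilon)$. Hence $\PP^h(A)\le\PP_0^h(A)\le a\mu(A)$ for all closed $A$, and so $\PP^h\le a\mu$.

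\subsection{The lower bound}

We use the density theorem of Taylor and Tricot \cite{TT}, in the metric form of \cite[Lemma 2.1]{Duq10}: if $\liminf_{r\to0}\mu(B(z,r))/h(r)\le a$ on a Borel set $A$, then $\PP^h(A)\ge c\mu(A)/a$. It is thus enough to show that this lower density is finite $\mu$-a.e.

Let $\mathcal M_j$ be the total mass grafted during block $j$. We first check that $\mathcal M_1^{1/d}$ has a moment of order $\delta/2$ under $P_1$. We have $\mathcal M_1\le Z_1^d\,\Sigma$, where $\Sigma$ is the sum over the atoms of the block of $\sum_{i\ge1}\e^{dy_i}\mu_i$, with independent copies $\mu_i$ of $\mu(T)$ under $\Q_1$. By Assumption \ref{B}(i),
\[
\int_{y_0\le1}\sum_{i\ne j}\e^{dy_j+(d-\delta)y_i}\La(\D\yy)+\int_{y_0>1}\sum_{i\ne j}\e^{dy_j+\delta y_i}\La(\D\yy)<\infty .
\]
By subadditivity, the two corresponding parts of $\Sigma$ have moments of orders $1-\delta/d$ and $\delta/d$. The claim follows from Cauchy--Schwarz.

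Since the decoration can increase, \eqref{eq:mto} shows that $\log X$ is not a subordinator. So $\log S_1$ takes both signs under $P_1$. We can therefore fix $A$ and $c_4\in(0,1)$ such that each of the events $\{1\le S_1\le A\}$ and $\{1/A\le S_1\le1\}$, intersected with $\{D_R\ge1/A,\ \mathcal M_1\le A\}$, has probability at least $c_4$.

Let $K\ge A$ and $\ell_n=(2K)^{-n}$, and let $J_n\asymp\log n$ be the largest integer with $c_4^{J_n}\ge1/n$. Call $n$ \emph{good} if $S_{\sigma(\ell_n)}\le K\ell_n$ and the mass grafted during the first $\sigma(\ell_n)$ blocks is at most $(K\ell_n)^d$. Lemma \ref{lem:passage}, applied to $Z_j+\mathcal M_j^{1/d}$, gives $P_y(n\text{ not good})\le CK^{-\delta/2}$ for $y<\ell_n$.

Call $n$ a \emph{success} if it is good and each of the next $J_n$ blocks ends in $[\ell_n/K,K\ell_n]$, has length at least $\ell_n/(KA)$ and grafts mass at most $A(K\ell_n)^d$. By stepping down when above $\ell_n$ and up otherwise, we see that a good $n$ is a success with conditional probability at least $1/n$. The outcome is decided by the first $\sigma(\ell_{n-1})$ blocks. Put $s_n=J_n\ell_n/(KA)$. For large $n$, on a success, the grafted mass at distance less than $s_n$ from the origin is at most
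\[
(1+AJ_n)(K\ell_n)^d\le C_K\,h(s_n).
\]
Let $\mathcal E$ be the event that no $n\in[n_0,N]$ is a success, and let $I=\sum_{n=n_0}^N1/n$. The argument for \eqref{eq:trials} and Markov's inequality give, for $y<\ell_N$,
\[
P_y(\mathcal E)\le\e^{-I/2}+P_y\Big(\sum_{n=n_0}^N\frac1n\one_{n\text{ not good}}>\frac I2\Big)\le\e^{-I/2}+CK^{-\delta/2}.
\]

Let $O$ be the set of points $v$ such that, for every $n\in[n_0,N]$, the open ball of radius $s_n$ around $v$ has mass greater than $(C_K+1)h(s_n)$. This set is open, and $O\cap\{v:\mu(T_v)\le h(s_N)\}$ forces $\mathcal E$ when $n_0$ is large. Apply Lemma \ref{lem:transfer}(2), and let $N\to\infty$ and then $n_0\to\infty$. The mass of the points with infinite lower density has $\Q^M$-integral at most $C_MK^{-\delta/4}$. Since $K$ is arbitrary, this mass vanishes, which completes the proof of Theorem \ref{thm:pack}. \qed

\begin{thebibliography}{GMW88}

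\bibitem[ABM12]{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40, 2012.

\bibitem[ADS22]{ADS} E. A\"id\'ekon and W. Da Silva. Growth-fragmentation process embedded in a planar Brownian excursion. \emph{Probab. Theory Related Fields} 183, 2022.

\bibitem[AHS24]{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi. Boundedness of discounted tree sums. arXiv:2409.01048.

\bibitem[Ald91]{Ald} D. Aldous. Asymptotic fringe distributions for general families of random trees. \emph{Ann. Appl. Probab.} 1, 1991.

\bibitem[BCK18]{BCK} J. Bertoin, N. Curien and I. Kortchemski. Random planar maps and growth-fragmentations. \emph{Ann. Probab.} 46, 2018.

\bibitem[BCR24]{BCR} J. Bertoin, N. Curien and A. Riera. Self-similar Markov trees and scaling limits. arXiv:2407.07888.

\bibitem[BM18]{BM} J. Bertoin and B. Mallein. Biggins' martingale convergence for branching L\'evy processes. \emph{Electron. Commun. Probab.} 23, 2018.

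\bibitem[CHQ26]{CHQ} N. Curien, X. Hu and D. Qian. Critical self-similar Markov trees. arXiv:2603.16408.

\bibitem[CLM13]{CLM} N. Curien, J.-F. Le Gall and G. Miermont. The Brownian cactus I. Scaling limits of discrete cactuses. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49, 2013.

\bibitem[DLG06]{DLG} T. Duquesne and J.-F. Le Gall. The Hausdorff measure of stable trees. \emph{ALEA} 1, 2006. arXiv:math/0509690.

\bibitem[Duq10]{Duq10} T. Duquesne. Packing and Hausdorff measures of stable trees. In \emph{L\'evy Matters I}, Springer, 2010. arXiv:1001.5329.

\bibitem[Duq12]{Duq12} T. Duquesne. The exact packing measure of L\'evy trees. \emph{Stochastic Process. Appl.} 122, 2012.

\bibitem[GMW88]{GMW} S. Graf, R. D. Mauldin and S. C. Williams. The exact Hausdorff dimension in random recursive constructions. \emph{Mem. Amer. Math. Soc.} 71, 1988.

\bibitem[HM04]{HM} B. Haas and G. Miermont. The genealogy of self-similar fragmentations with negative index as a continuum random tree. \emph{Electron. J. Probab.} 9, 2004.

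\bibitem[LGR20]{LGR} J.-F. Le Gall and A. Riera. Growth-fragmentation processes in Brownian motion indexed by the Brownian tree. \emph{Ann. Probab.} 48, 2020.

\bibitem[Mie03]{Mie} G. Miermont. Self-similar fragmentations derived from the stable tree I: splitting at heights. \emph{Probab. Theory Related Fields} 127, 2003.

\bibitem[MM97]{MM} P. Mattila and R. D. Mauldin. Measure and dimension functions: measurability and densities. \emph{Math. Proc. Cambridge Philos. Soc.} 121, 1997.

\bibitem[RT61]{RT} C. A. Rogers and S. J. Taylor. Functions continuous and singular with respect to a Hausdorff measure. \emph{Mathematika} 8, 1961.

\bibitem[TT85]{TT} S. J. Taylor and C. Tricot. Packing measure, and its evaluation for a Brownian path. \emph{Trans. Amer. Math. Soc.} 288, 1985.

\bibitem[Wat07]{Wat} T. Watanabe. Exact Hausdorff measure on the boundary of a Galton--Watson tree. \emph{Ann. Probab.} 35, 2007.

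\end{thebibliography}
\end{document}
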